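\documentclass[11pt,fleqn]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\def\bra{\langle}
\def\ket{\rangle}
\newcommand{\F}{\mathcal{F}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\dv}{div}

\title{Kinetic mixing of hidden-sector U(1)s on Calabi--Yau orientifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute the one-loop kinetic mixing between massless U(1)s on separated D3- and D7-branes in smooth Calabi--Yau orientifolds. The unknown metric drops out, leaving a height pairing of algebraic cycles. In SU(5) models, hypercharge does not mix at this order with a fluxless hyperweak U(1). Globally trivial fluxes, in contrast, can mix at any distance: for two del Pezzo surfaces in an explicit compact threefold we find $\chi=-g_ag_b\log|\lambda|/4\pi^2$, with $\lambda$ a complex structure modulus.
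\end{abstract}

\section{Introduction}

Type IIB compactifications usually contain more branes than the standard model needs. An Abelian gauge field on a distant brane can still reach the visible sector through kinetic mixing~\cite{Holdom},
\begin{equation}
\mathcal L\supset-\frac{1}{4g_a^2}F^a_{\mu\nu}F^{a\,\mu\nu}-\frac{1}{4g_b^2}F^b_{\mu\nu}F^{b\,\mu\nu}
+\frac{\chi_{ab}}{2g_ag_b}F^a_{\mu\nu}F^{b\,\mu\nu}.
\label{def}
\end{equation}
Laboratory and astrophysical searches probe $\chi_{ab}$ over many orders of magnitude~\cite{White}. For supersymmetric branes, Goodsell and Ringwald~\cite{GR}, following~\cite{GJRR}, gave the estimate $\chi_{ab}\sim g_ag_b/16\pi^2$. It rests on holomorphy and leaves undetermined a function of the complex structure and brane moduli, which might be zero.

This function has been computed on tori and toroidal orbifolds~\cite{LS,AS,AGJKR,BCW}. On smooth Calabi--Yau manifolds, two D3-branes do not mix without three-form flux, and mix with a volume suppression $\mathcal V^{-4/3}$ when it is present~\cite{HJK}. The dependence of a D7-brane coupling on a D3-brane position is also known~\cite{BHK,Baumann,Martucci}. There are general formulae for mixing with RR U(1)s~\cite{CIM,MRZ}, a subject developed further in~\cite{Photino,Steiner}. To our knowledge, the mixing between separated magnetized D7-branes, which is the case needed for hypercharge in a GUT, has not been evaluated on a manifold of SU(3) holonomy.

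The closest work is Sect.~3.1 of~\cite{GJRR}, which isolated two possible channels. Exchange of $B_2$ was expected to mix hypercharge with a hyperweak U(1) on a large cycle. Exchange of $C_4$ was argued to vanish generically, unless a three-chain connects the flux curves of the two sectors, although mixing through globally trivial flux was anticipated in~\cite{CGJR}. The role of such flux in diagonal thresholds was studied in~\cite{DW,CP}.

We shall evaluate both channels. The result, Eq.~\eqref{main}, requires no knowledge of the metric. The first channel turns out to cancel in every SU(5) model with light matter in the $\mathbf{10}$. The second is the archimedean height pairing of Beilinson and Bloch~\cite{Beilinson,Bloch,Hain}, which we obtain in closed form in a compact example.

\section{Massless U(1)s on D-Branes}

Let $X$ be a compact Calabi--Yau threefold with $h^{1,0}=h^{2,0}=0$, K\"ahler form $J$, and an involution $\sigma$ of O3/O7 type. We work at cylinder order and large radius, without three-form flux, and set $2\pi\sqrt{\alpha'}=1$.

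The index $i$ runs over the individual branes in $X$, including images. Each $\Sigma_i$ is either a point or a smooth connected divisor with Abelian flux $\F_i=F_i/2\pi-B$. Supersymmetry without charged vevs requires $\F_i$ to be of type $(1,1)$ with $J\wedge\F_i=0$. A U(1)$_a$ is specified by rational charges $q_i^a$, and the image of $(\Sigma,\F,q)$ is $(\sigma\Sigma,-\sigma^*\F,-q)$. The charge-weighted D7, D5 and D3 densities are the currents
\begin{equation}
D_a=\sum_{\rm D7}q^a_i\delta_{\Sigma_i},\qquad
E_a=\sum_{\rm D7}q^a_i\delta_{\Sigma_i}\wedge\F_i,\qquad
N_a=\sum_{\rm D3}q^a_i\delta_{\Sigma_i}-\frac12\sum_{\rm D7}q^a_i\delta_{\Sigma_i}\wedge\F_i^2 .
\end{equation}
Branes and images cancel in $\int N_a$, so $N_a$ is exact. The U(1) has no St\"uckelberg mass when $D_a$ and $E_a$ are also exact~\cite{JL,Buican,MRZ}. We take two such U(1)s that are hidden from each other, meaning that the branes with $q^a_i\ne0$ do not meet those with $q_i^b\neq0$.

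Three pieces of algebraic data will enter the answer.
\begin{itemize}
\item Since $h^{1,0}=0$, a multiple of $D_a$ is the divisor of a meromorphic function. Allowing fractional powers, we write $D_a=\dv\phi_a$.
\item By the Lefschetz $(1,1)$ theorem, $[\F_i]$ is dual to a real combination $\gamma_i$ of holomorphic curves in $\Sigma_i$. The \emph{flux cycle} $Z_a=\sum_iq^a_i\gamma_i$ is homologically trivial in $X$.
\item We put $n_i=1$ for a D3-brane and $n_i=-\frac12\int\F_i^2$ for a D7-brane.
\end{itemize}

Except in one special geometry, at least one of $D_a$ and $D_b$ is zero. Suppose that neither is, and split each into effective parts without common components, $D=D^+-D^-$. The form $(x,y)\mapsto J\cdot x\cdot y$ on $H^{1,1}(X,\mathbb R)$ has Lorentzian signature. The classes $[D_a^+]$ and $[D_b^+]$ are non-zero and orthogonal, and each obeys $J\cdot(D^+)^2=J\cdot D^+\cdot D^-\geq0$. Both must therefore be null, so $D_a^+\cap D_a^-=\emptyset$. A power of $\phi_a$ is then a holomorphic map $X\to\PP^1$. The components of $D_b$ miss its zero fibre, and so are mapped to points.

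Thus $X$ would be fibred over $\PP^1$, with both divisors made of fibre components. We exclude this configuration and label the sectors so that
\begin{equation}
D_a=0 .
\label{Dzero}
\end{equation}
This always holds for a D3-brane U(1) and for a traceless GUT generator.

\section{Kinetic Mixing of Hidden U(1)s}

As in~\cite{AGJKR,GJRR,HJK}, we treat the cylinder as closed string exchange. Let $\star$ and $*$ be the four- and six-dimensional Hodge stars, let $(\eta,\eta')=\int_X\eta\wedge*\eta'$, and let $G$ be the Green operator of $\Delta=dd^\dagger+d^\dagger d$ on $X$. We turn on constant spacetime fields $f_a=F^a/2\pi$ and write $f\cdot f'=\frac12f_{\mu\nu}f'^{\mu\nu}$. At linear order they source only bulk fields with two antisymmetric spacetime indices, namely $B_2$ and the RR potentials. In our units $1/2\kappa_{10}^2=\mu_p=2\pi$.

For anti-self-dual flux, the internal DBI volume form is exactly $\frac12(J^2-\F^2)$. The charge-weighted tension is therefore $T_a=\frac12J^2\wedge D_a+N_a$. On the covering space, the spacetime components $\beta_{\mu\nu}$ of $B_2$ have the Lagrangian
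\begin{equation}
-\frac{\pi}{g_s^2}\int_X\beta\cdot\Delta\beta\,{*1}
+\frac{2\pi}{g_s}\int_X\beta\cdot(f_aT_a+f_bT_b).
\end{equation}
Sector $a$ produces $\beta=g_sf_a\,G{*T_a}$. Inserting this into the coupling of sector $b$ gives $2\pi f_a\cdot f_b\,(T_a,GT_b)$.

The Wess--Zumino term couples $C_2$, $C_4$ and $C_6$ to $\Gamma=N$, $E$ and $D$ respectively. Let $c$ be the component of the potential with two spacetime legs, regarded as a form on $X$. Its coupling is $\pm2\pi\,{\star f}\cdot\int_Xc\wedge\Gamma$, and its field equation is $d^\dagger dc=\pm{\star f_a}\,{*\Gamma_a}$ with the same sign. Since $\Gamma_a$ is exact, a solution is $c=\pm{\star f_a}\,G{*\Gamma_a}$. Using ${\star f_a}\cdot{\star f_b}=-f_a\cdot f_b$, it contributes $-2\pi f_a\cdot f_b\,(\Gamma_a,G\Gamma_b)$.

The dual RR field strengths, $\pm f_a\wedge d^\dagger G\Gamma_a$, carry $f_a$ instead of $\star f_a$ and contribute only to $F^a\wedge F^b$. The part of $F_5$ that is harmonic on $X$ obeys source-free equations. Setting it to zero selects the basis in which the RR U(1)s are decoupled from the brane U(1)s.

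We add the contributions, divide by two for the orientifold, and compare with \eqref{def}:
\begin{align}
\frac{4\pi\chi_{ab}}{g_ag_b}
&=(T_a,GT_b)-(D_a,GD_b)-(E_a,GE_b)-(N_a,GN_b)\nonumber\\
&=\big(N_a,G(\tfrac12J^2\wedge D_b)\big)-(E_a,GE_b).
\label{exchange}
\end{align}
The second line uses \eqref{Dzero}. Its two terms are the two channels of~\cite{GJRR}. Both are finite, since $G\eta$ is smooth away from the support of $\eta$.

We now remove the metric. Let $\Lambda$ be the adjoint of $J\wedge$ and put $dd^c=\frac i\pi\partial\bar\partial$, so that the Poincar\'e--Lelong formula reads $dd^c\log|\phi|=\delta_{\dv\phi}$. For a closed $(p,p)$ current $\eta$, the K\"ahler identity $[\Lambda,\partial]=i\bar\partial^\dagger$ gives
\[
\Delta\eta=2\bar\partial\bar\partial^\dagger\eta=2i\bar\partial\partial\Lambda\eta=-2\pi\,dd^c\Lambda\eta .
\]
As $G$ commutes with $\partial$, $\bar\partial$ and $\Lambda$, every exact $(p,p)$ current obeys
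\begin{equation}
dd^c(-2\pi\Lambda G\eta)=\eta .
\label{green}
\end{equation}
For $\eta=D_b$ this says that $-2\pi\Lambda GD_b=\log|\phi_b|+{\rm const}$. Moreover $*(\frac12J^2\wedge D_b)=\Lambda D_b$ and $\int N_a=0$, so
\begin{equation}
\big(N_a,G(\tfrac12J^2\wedge D_b)\big)=-\frac1{2\pi}\int_XN_a\log|\phi_b|
=-\frac1{2\pi}\sum_iq^a_in_i\log|\phi_b(\Sigma_i)| .
\label{first}
\end{equation}
In the last step, $\phi_b$ has neither zeros nor poles on a brane of sector $a$, and is hence constant on it.

For the second channel, let $\eta,\eta'$ be real exact $(2,2)$ currents with disjoint supports. Their height pairing is
\begin{equation}
\bra\eta,\eta'\ket=\int_X\xi\wedge\eta',\qquad dd^c\xi=\eta,
\label{height}
\end{equation}
where $\xi$ is a $(1,1)$ current smooth near the support of $\eta'$. We recall its standard properties~\cite{Beilinson,Bloch,Hain}, with proofs to fix the normalization.

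\emph{(i) It depends only on the complex structure.} The form $\eta'_\epsilon=e^{-\epsilon\Delta}\eta'$ is smooth, and by \eqref{green} it is $dd^c$ of a smooth form. Thus $\int\xi\wedge\eta'_\epsilon$ depends on $\xi$ only through $\eta$. As $\epsilon\to0$, $\eta'_\epsilon$ tends to $\eta'$, and to zero with all derivatives away from its support. So \eqref{height} is independent of the choice of $\xi$, and its definition involves no metric.

\emph{(ii) It is symmetric.} Choose $\xi=-2\pi\Lambda G\eta$ and use $\int\Lambda\omega\wedge\omega'=\int\omega\wedge\Lambda\omega'$ for four-forms.

\emph{(iii) It is unchanged by $\eta\to\eta+dd^cv$ if the supports of $v$ and $\eta'$ are disjoint.} Replace $\xi$ by $\xi+v$.

\emph{(iv) It is elementary for rationally trivial cycles.} Let $Z$ be the divisor of a meromorphic function $\psi$ on a surface $R\subset X$. Let $Z'$ meet $R$ transversally, at points where $\psi$ is finite and non-zero. Then
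\begin{equation}
\bra Z,Z'\ket=\sum_{p\in R\cap Z'}m_p\log|\psi(p)| ,
\label{rational}
\end{equation}
where $m_p$ is the coefficient in $Z'$ of the curve through $p$. Indeed, $\xi=\log|\psi|\,\delta_R$ solves $dd^c\xi=\delta_Z$ and can be used in the regularized integral of (i), which localizes on $R\cap Z'$.

Supersymmetry now plays its part. Since $J\wedge E=0$, we have $E=J\wedge j$ with $j$ primitive of type $(1,1)$. On a threefold $*(J\wedge j)=-j$ and $\Lambda(J\wedge j)=j$, so $*E=-\Lambda E$. Therefore
\begin{equation}
(E_a,GE_b)=-\int_XE_a\wedge\Lambda GE_b=\frac1{2\pi}\bra E_a,E_b\ket=\frac1{2\pi}\bra Z_a,Z_b\ket .
\label{second}
\end{equation}
The last equality follows from (ii) and (iii), because $\F_i-\delta_{\gamma_i}$ is $dd^c$-exact on $\Sigma_i$. Substituting \eqref{first} and \eqref{second} into \eqref{exchange}, we arrive at our main result:
\begin{equation}
\boxed{\;\chi_{ab}=-\frac{g_ag_b}{8\pi^2}\Big[\bra Z_a,Z_b\ket+\sum_iq_i^an_i\log|\phi_b(\Sigma_i)|\Big].\;}
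\label{main}
\end{equation}

Higher derivative couplings cannot compete with these terms. Rescale all internal lengths by $L$, and give $D,E,N$ the weights $0,2,4$. Exchange between sources of weights $k$ and $k'$ scales as $L^{4-k-k'}$. Corrections to the action, including the curvature couplings, carry at least four more derivatives~\cite{BBG,Wyllard} and raise the total weight by at least four. In sector $a$ all flux-independent D7 couplings cancel by \eqref{Dzero}, so the total weight before the correction is at least two. The corrections to $\chi_{ab}/g_ag_b$ are thus at most $\mathcal O(L^{-2})$. If one also invokes the holomorphy argument of~\cite{GJRR,GR}, which forbids perturbative dependence on the K\"ahler moduli, the large radius value \eqref{main} is the whole perturbative answer while supersymmetry is unbroken.

As a check, recall that a hypermultiplet of mass $m$ and charges $Q_a,Q_b$ contributes
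\begin{equation}
\frac{\chi_{ab}}{g_ag_b}=\frac{Q_aQ_b}{4\pi^2}\log m+{\rm const}.
\label{field}
\end{equation}
Let sector $a$ be a D3-brane at $p$, and let sector $b$ be a fluxless D7-brane on a divisor $\{s=0\}$ homologous to its image. Then \eqref{main} gives $-\log|s(p)/s(\sigma p)|/4\pi^2$, which is the known threshold~\cite{BHK,Baumann}. Near the D7-brane it agrees with \eqref{field} for a 3--7 string, which has $Q_aQ_b=-1$. We check the height term in Sect.~\ref{sec:dP}.

\section{Hypercharge and Hyperweak U(1)s}

Consider an SU(5) stack on a divisor $S$, broken by hypercharge flux as in~\cite{BBGW}. We take $Y={\rm diag}(-\frac13,-\frac13,-\frac13,\frac12,\frac12)$, with flux $\F_0$ on the first three branes and $\F_0+\alpha$ on the last two. Then $D_Y=0$ and $Z_Y=\alpha+\sigma\alpha$. The sum $\sum Y_in_i$ over the stack equals $n_Y=-\alpha\cdot\F_0-\frac12\alpha^2$, and the image stack gives $-n_Y$. For any hidden massless U(1)$_b$, Eq.~\eqref{main} becomes
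\begin{equation}
\chi_{Yb}=-\frac{g_Yg_b}{8\pi^2}\left[\bra\alpha+\sigma\alpha,Z_b\ket
+n_Y\log\left|\frac{\phi_b(S)}{\phi_b(\sigma S)}\right|\,\right].
\label{GUT}
\end{equation}

The simplest hyperweak U(1) lives on a fluxless brane wrapping a large divisor $\{s=0\}$ homologous to its image. It has $Z_b=0$ and $\phi_b=s/\sigma^*s$. If $S$ and $\sigma S$ are disjoint, we obtain
\begin{equation}
\chi_{Yb}=-\frac{g_Yg_b}{4\pi^2}\,n_Y\log\left|\frac{s}{\sigma^*s}\right|_S ,
\end{equation}
which supplies the coefficient missing from the estimate of~\cite{GJRR,GR}.

However, the $\mathbf{10}$ of SU(5) arises from strings between the stack and its image, so it can be light only if $S\cap\sigma S\neq\emptyset$. Since $\phi_b$ is constant on both divisors, we then have $|\phi_b(S)|=|\phi_b(\sigma S)|$. \emph{The second term of \eqref{GUT} vanishes identically in every such model.} Hypercharge can mix only with hidden U(1)s that have a non-zero flux cycle. For fluxless hyperweak U(1)s and for D3-brane U(1)s, mixing must come from effects outside \eqref{main}, such as supersymmetry breaking, three-form flux or instantons.

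\section{Hidden U(1)s on Del Pezzo Surfaces}
\label{sec:dP}

We next show that the height term can be non-zero for two local sectors, each with a flux that is trivial by itself. For $\lambda\neq0,1$, define $M_0\subset\PP^5$ by
\begin{equation}
xu=v^2+zw,\qquad yv=u^2+(z-w)(z-\lambda w).
\label{quadrics}
\end{equation}
At a singular point, a combination of the two gradients vanishes. If both coefficients are non-zero, this forces $u=v=x=y=0$, and then \eqref{quadrics} has no solution. The other two cases give the points $p_a$ and $p_b$ at which only $x$, respectively only $y$, is non-zero. These are ordinary nodes. Blowing them up gives a smooth threefold $M$ with disjoint exceptional quadrics
\begin{equation}
Q_a=\{yv=(z-w)(z-\lambda w)\}\subset\PP^3_{y,v,z,w},\qquad
Q_b=\{xu=zw\}\subset\PP^3_{x,u,z,w},
\end{equation}
each with normal bundle $\mathcal O(-1,-1)$. If $H$ is the hyperplane class, then $H^3=4$, $Q_a^3=Q_b^3=2$ and $-K_M=2H-Q_a-Q_b$.

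The ideal of two points is generated by quadrics, so $|-K_M|$ has no base points. The double cover $\pi:X\to M$ branched over a general member of $|-2K_M|$ is therefore smooth, with $K_X=0$. Solving \eqref{quadrics} for $x$ and $y$ shows that $M$ is rational, so $h^i(\mathcal O_X)=h^i(\mathcal O_M)+h^i(K_M)=0$ for $i=1,2$. We take $\sigma$ to be the covering involution.

The surfaces $S_{a,b}=\pi^{-1}Q_{a,b}$ are double covers of a quadric branched over a smooth $(2,2)$ curve, hence del Pezzo surfaces of degree four. The class $J=tH-t_aS_a-t_bS_b$ is K\"ahler for $t>t_a+t_b$ and $t_{a,b}>0$, and
\begin{equation}
\mathcal V=\tfrac23\,(2t^3-t_a^3-t_b^3).
\end{equation}
The bulk can thus be made arbitrarily large at fixed gauge couplings.

To specify the fluxes, define the lines $e_\mu=\{v=0,\,z=\mu w\}\subset Q_a$ for $\mu=1,\lambda$, and the lines $d_1=\{x=w=0\}$, $d_2=\{x=z=0\}$ in $Q_b$. Each of
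\begin{equation}
\zeta_a=e_1-e_\lambda,\qquad\zeta_b=d_1-d_2
\end{equation}
is a difference of the two rulings. Every ruling contains lines tangent to the branch curve, whose preimages split into two $(-1)$-curves exchanged by $\sigma$. On each del Pezzo surface, choose such curves $l$ and $l'$ over the first and second ruling. Since $l\cdot(l'+\sigma l')=1$, we may take them disjoint. The class $\alpha=l-l'$ then obeys
\begin{equation}
\alpha^2=-2,\qquad J\cdot\alpha=0,\qquad\alpha+\sigma\alpha=\pi^*\zeta\quad\text{in }H^2(S).
\end{equation}
On each surface we wrap one brane of unit charge with $\F=\alpha$, together with its image. The discrete value $B=\frac12(S_a+S_b)$ cancels the Freed--Witten shift~\cite{FW}. We have $D_a=D_b=0$ and $Z_{a,b}=\pi^*\zeta_{a,b}$. The other branes needed for tadpole cancellation carry neither U(1) and do not enter the cylinder; we do not construct a complete vacuum.

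We now exhibit a rational equivalence. Let $R$ and $P_\mu$ be the strict transforms of $\{v=0\}$ and $\{z=\mu w\}$. By \eqref{quadrics}, $v$ vanishes to second order along $Q_b$, so
\[
[R]=H-Q_a-2Q_b,\qquad[P_\mu]=H-Q_a-Q_b .
\]
On $M_0$, the equations $v=0$ and $z=\mu w$ imply $u=z=w=0$, which is the line through $p_a$ and $p_b$. Call its strict transform $\ell$. The set $R\cap P_\mu$ meets $Q_a$ in $e_\mu$ and $Q_b$ in a single point, so $R\cdot P_\mu=r\ell+r'e_\mu$ as cycles. Intersecting with $H$ gives $r=4$, and intersecting with $Q_a$ gives $r-r'=2$. Subtracting the two cases $\mu=1,\lambda$, we find
\begin{equation}
\dv(\psi|_R)=2\zeta_a,\qquad\psi=\frac{z-w}{z-\lambda w}.
\label{equiv}
\end{equation}
In particular $Z_a$ is homologically trivial. The same argument with $\{u=0\}$ and the function $z/w$ applies to $Z_b$, so both U(1)s are massless.

The surface $R$ cuts $Q_b$ along $u^2+(z-w)(z-\lambda w)=0$. It meets $d_1$ at the two points $u^2+z^2=0$, where $\psi=1$. It meets $d_2$ at the two points $u^2+\lambda w^2=0$, where $\psi=1/\lambda$. These intersections are transverse, and for a general branch divisor each has two preimages in $X$. Equation~\eqref{rational} gives
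\[
\bra Z_a,Z_b\ket=\tfrac12\big(4\log1-4\log|1/\lambda|\big)=2\log|\lambda| ,
\]
and therefore
\begin{equation}
\boxed{\;\chi_{ab}=-\frac{g_ag_b}{4\pi^2}\log|\lambda| .\;}
\label{example}
\end{equation}
This depends neither on the volume nor on the choice of branch divisor. For $g_a=g_b=0.5$ its magnitude is $6\times10^{-3}\,\big|\log|\lambda|\big|$. The same expression holds when U(1)$_a$ is the hypercharge of an SU(5) stack on $S_a$ with hypercharge flux $\alpha$, since the flux cycle is the same. More generally, \eqref{equiv} and \eqref{rational} give the mixing of this U(1) with any hidden massless U(1) on $X$, including a magnetized hyperweak one.

The divergence of \eqref{example} at $\lambda=0$ provides an independent check. The branes stay apart there, so no stretched string becomes light. Instead, $M$ acquires a new node at the point where only $w$ is non-zero. Setting $w=1$ and eliminating $z$ gives the local equation
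\[
yv+xu-u^2-v^2+\ldots=\lambda .
\]
Thus $X$ has two conifold points exchanged by $\sigma$. A D3-brane on the vanishing three-sphere gives one hypermultiplet of the orientifold, with mass proportional to $|\lambda|$~\cite{Strominger}.

This state is charged under both U(1)s, because $F_5\supset\pm f\wedge d^\dagger GE$. Up to a common sign, Stokes' theorem identifies its charges with the linking numbers of the sphere with $\zeta_a$ and $\zeta_b$ in $M$. At $\lambda=0$, the plane $\Pi=\{u=v=z=0\}$ lies in $M_0$ and passes through the new node. For small $\lambda$ it becomes a four-chain bounded by the sphere. It cuts $Q_a$ in the line $\{v=z=0\}$ and $Q_b$ in the line $\{u=z=0\}$, so
\[
\Pi\cdot\zeta_a=1,\qquad\Pi\cdot\zeta_b=-1 .
\]
The product of the charges is $-1$. The field theory threshold \eqref{field} then reproduces both the sign and the coefficient of \eqref{example}.

\section{Conclusions}

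The one-loop mixing of mutually hidden D-brane U(1)s on a smooth Calabi--Yau orientifold is given by \eqref{main}, apart from the fibred configuration excluded in Sect.~2. For hypercharge in an SU(5) model, the estimate $g_ag_b/16\pi^2$ can be realized only if the hidden U(1) carries a flux cycle. When it does, distance gives no suppression, as \eqref{example} shows, and a very small mixing requires a small gauge coupling or a small height pairing. Corrections from three-form flux and supersymmetry breaking remain to be computed.

\end{document}
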